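# A short proof of the dimension-free $H^\infty$-calculus of angle $<\pi/2$ for UMD-valued Ornstein–Uhlenbeck operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Neerven proved that, for a UMD space $X$ and $1<p<\infty$, the Ornstein–Uhlenbeck operators on $L^p(\mathbb R^d,\gamma_d;X)$ have a bounded $H^\infty$-calculus of angle less than $\pi/2$, uniformly in $d$. We give a short proof that uses one martingale transform, the formula for $|\Gamma(1-is)|$, and Fourier inversion. It gives the angle $\pi/2-1/(2\beta^2)$ and the bound $16\beta^4$, where $\beta$ is the UMD constant. The argument extends to every symmetric contraction semigroup.

## 1. Introduction

Throughout, $1<p<\infty$ and $X\ne\{0\}$ is a complex UMD space. Its UMD constant $\beta=\beta_{p,X}\ge1$ is the least constant such that

$$
\Big\|\sum_j c_jD_j\Big\|_p\le\beta\,\max_j|c_j|\,\Big\|\sum_jD_j\Big\|_p \tag{1}
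$$

for all finite $X$-valued martingale difference sequences $(D_j)$ in $L^p$ and all $c_j\in\mathbb C$. By convexity, requiring $|c_j|=1$ gives the same constant. The first difference need not have mean zero, as one sees by multiplying the whole sequence by an independent random sign.

Let $\gamma_d$ be the standard Gaussian measure on $\mathbb R^d$. Let $-A_d$ be the generator on $L^p(\gamma_d;X)$ of the Ornstein–Uhlenbeck semigroup

$$
P(t)u(x)=\int u\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma_d(y).
$$

Put $\Sigma_\sigma=\{z\neq0:|\arg z|<\sigma\}$. The space $H^1(\Sigma_\sigma)$ consists of the holomorphic $f$ on $\Sigma_\sigma$ with $\sup_{|\nu|<\sigma}\int_0^\infty|f(te^{i\nu})|\,dt/t<\infty$. For such $f$ and a sectorial operator $A$ of angle $\omega<\sigma$, one defines

$$
f(A)=\frac1{2\pi i}\int_{\partial\Sigma_\nu}f(z)(z-A)^{-1}\,dz,\qquad\omega<\nu<\sigma .
$$

**Theorem 1.** *Let $\theta=\pi/2-\beta^{-2}$. For every $d\ge1$, the operator $A_d$ is sectorial of angle at most $\theta$. If $\theta<\sigma\le\pi/2$ and $f\in H^1(\Sigma_\sigma)\cap H^\infty(\Sigma_\sigma)$, then*

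$$
\|f(A_d)\|\le\frac{8\beta^2}{\sigma-\theta}\,\|f\|_{H^\infty(\Sigma_\sigma)}.
$$

*In particular, for $\sigma=\pi/2-1/(2\beta^2)$, every $A_d$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus with bound at most $16\beta^4$.*

This is van Neerven's theorem [13, Theorem 1.1], with explicit constants.

### Previous results

For symmetric contraction semigroups on scalar $L^p$, Cowling [2], extending work of Stein [16], obtained a calculus of angle less than $\pi/2$. Carbonaro and Dragičević [1] found the optimal angle $\arcsin|1-2/p|$.

For positive contraction semigroups and arbitrary UMD spaces, the transference theorem of Hieber and Prüss [7] gives every angle greater than $\pi/2$. Hytönen [8] and Xu [17] obtained angles less than $\pi/2$ when $X$ is a complex interpolation space between a Hilbert space and a UMD space. He [6] recently found the optimal angle for $X=\ell^q$.

For arbitrary UMD spaces, the Ornstein–Uhlenbeck case was settled in [13]. That proof has three stages:

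1. Stein's inequality, nontrivial type and a lemma of Pisier [12] give $R$-analyticity of the Walsh semigroups.
2. A central limit argument transfers the estimates to Gauss space.
3. The theorems of Hieber–Prüss [7] and Kalton–Weis [10] are applied on an infinite product.

The sequel [14] characterises dimension-free $R$-sectoriality by the vector-valued Stein inequality. I know of no earlier proof of the $H^\infty$-theorem that avoids $R$-sectoriality and the third stage.

### What is new

Stein's martingale argument bounds the imaginary powers by

$$
\|A_d^{is}\|\le\frac{\beta}{|\Gamma(1-is)|}\le\frac{\beta}{\sqrt{2\pi|s|}}\,e^{\pi|s|/2}.
$$

This is usually read as saying that their exponential type is at most $\pi/2$, and the type is then lowered by interpolation with a Hilbert space. However, the right side is $o(e^{\pi|s|/2})$, and the imaginary powers obey a group law. These two facts already force the type to be *strictly* less than $\pi/2$.

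This observation, made in Step 2 below, is to my knowledge new, and it allows us to dispense with all three stages above. The other ideas are classical:

- Step 1 is Stein's estimate for multipliers of Laplace transform type [16, Chapter IV], which rests on Rota's dilation [15]. See [8] for this circle of ideas in UMD spaces.
- Step 3 is a form of the Mellin transform method of Meda [11]. Compare also Cowling, Doust, McIntosh and Yagi [3, Theorem 5.4].

Both steps are proved in full. The only property of $X$ that we use is (1).

Section 2 contains the entire proof of Theorem 1. Section 3 gives two complements, which also appear to be new. The theorem holds for every symmetric contraction semigroup, and the angle $\theta$ can be lowered to $\arccos(1/\beta)$ if one does not ask for an explicit bound.

## 2. Proof of Theorem 1

Fix $d$ and write $A=A_d$. The space $\mathcal P$ of $X$-valued polynomials is dense in $L^p(\gamma_d;X)$. Each $u\in\mathcal P$ has a finite Hermite expansion $u=\sum_{k\ge0}u_k$, where $P(t)u_k=e^{-tk}u_k$. For a function $m:(0,\infty)\to\mathbb C$, put

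$$
T_mu=\sum_{k\ge1}m(k)u_k,\qquad N(m)=\sup\{\|T_mu\|_p:\ u\in\mathcal P,\ \|u\|_p\le1\}.
$$

Clearly $N(m_1m_2)\le N(m_1)N(m_2)$ when both factors are finite. Since $T_mu$ is a finite sum, upper bounds for $N$ pass to pointwise limits, and $N$ satisfies Minkowski's inequality for integrals.

### Step 1. Laplace transforms

For a bounded measurable function $a$ on $(0,\infty)$, let

$$
La(\lambda)=\int_0^\infty a(t)\,\lambda e^{-t\lambda}\,dt .
$$

We claim that

$$
N(La)\le\beta\|a\|_\infty\qquad\text{for bounded continuous }a. \tag{2}
$$

Fix $h>0$ and $n\ge1$, and put $Q=P(h/2)$. Let $Z_0,\dots,Z_n$ be the stationary Markov chain with marginal law $\gamma_d$ and transition operator $Q$. It is centred Gaussian with $\operatorname{Cov}(Z_i,Z_j)=e^{-|i-j|h/2}I$, so the reversed chain has the same law. For $u\in\mathcal P$, the Markov property in the two directions of time gives

$$
M_j:=\mathbb E\big[u(Z_0)\mid Z_j,\dots,Z_n\big]=(Q^ju)(Z_j),\qquad \mathbb E[M_j\mid Z_0]=(Q^{2j}u)(Z_0).
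$$

The sequence $M_n,\ M_{n-1}-M_n,\ \dots,\ M_0-M_1$ is a martingale difference sequence with sum $u(Z_0)$. Apply (1), with coefficient $0$ on the first term. Since conditional expectation is contractive,

$$
\Big\|\sum_{j=1}^nc_j(Q^{2j-2}-Q^{2j})u\Big\|_p\le\Big\|\sum_{j=1}^nc_j(M_{j-1}-M_j)\Big\|_p\le\beta\max_j|c_j|\,\|u\|_p. \tag{3}
$$

For $c_j=a(jh)$, the operator on the left is $T_{Lb}$, where $b=\sum_{j=1}^na(jh)\mathbf 1_{((j-1)h,\,jh]}$. Take $h=n^{-1/2}$ and let $n\to\infty$. Then $b\to a$ pointwise and boundedly, and hence $Lb\to La$ pointwise and boundedly. This proves (2).

### Step 2. Imaginary powers

For $s\in\mathbb R$, let $\chi_s(\lambda)=\lambda^{is}$. We claim that

$$
N(\chi_s)\le\sqrt e\,\beta\,e^{\theta|s|}. \tag{4}
$$

Euler's integral gives $L\chi_{-s}=\Gamma(1-is)\chi_s$, and the reflection formula gives $|\Gamma(1-is)|^{2}=\pi s/\sinh(\pi s)$. By (2),

$$
N(\chi_s)\le\beta\Big(\frac{\sinh\pi s}{\pi s}\Big)^{1/2}\le\beta\,e^{\pi|s|/2}\min\Big\{1,\frac1{\sqrt{2\pi|s|}}\Big\}. \tag{5}
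$$

Put $\tau=\beta^2/2$. Since $\pi>e$, estimate (5) gives

$$
N(\chi_{\pm\tau})\le\pi^{-1/2}e^{\pi\tau/2}\le e^{-1/2}e^{\pi\tau/2}=e^{\theta\tau}.
$$

Now write $s=\pm(n\tau+r)$ with an integer $n\ge0$ and $0\le r<\tau$. Then $\chi_s=\chi_{\pm\tau}^{\,n}\,\chi_{\pm r}$. Using (5) for the last factor, we obtain

$$
N(\chi_s)\le e^{\theta n\tau}\,\beta e^{\pi r/2}=\beta\,e^{r/\beta^2}e^{\theta|s|}\le\sqrt e\,\beta\,e^{\theta|s|}.
$$

### Step 3. Bounded holomorphic functions

Let $\theta<\sigma\le\pi/2$ and $f\in H^\infty(\Sigma_\sigma)$. We claim that

$$
N(f)\le\frac{8\beta^2}{\sigma-\theta}\,\|f\|_{H^\infty(\Sigma_\sigma)}. \tag{6}
$$

We may assume $|f|\le1$. Let $\varphi(z)=\kappa z/(1+z)^2$, where $\kappa>0$ is chosen so that $\int_0^\infty\varphi(t)e^{-t}\,dt=1$. The probability measure $te^{-t}dt$ has mean $2$, so Jensen's inequality gives $\kappa\le9$.

For $t>0$, the function $g_t(w)=f(e^w)\varphi(te^w)$ is holomorphic in the strip $|\operatorname{Im}w|<\sigma$. Since $|1+z|^2\ge1+|z|^2$ when $\operatorname{Re}z\ge0$,

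$$
|g_t(x+iy)|\le\frac{9\,te^x}{1+t^2e^{2x}},\qquad|y|<\sigma .
$$

The right side tends to $0$ as $x\to\pm\infty$, and its integral over $x\in\mathbb R$ is $9\pi/2$. Define

$$
a_s(t)=\frac1{2\pi}\int_{\mathbb R}g_t(x)e^{-isx}\,dx .
$$

By dominated convergence, $a_s(t)$ is continuous in $(s,t)$. Shifting the line of integration to $\operatorname{Im}w=y$ and letting $y\to-\sigma\operatorname{sgn}s$ gives

$$
\|a_s\|_\infty\le\tfrac94\,e^{-\sigma|s|}. \tag{7}
$$

Fourier inversion at $x=\log\lambda$ gives $f(\lambda)\varphi(t\lambda)=\int_{\mathbb R}\lambda^{is}a_s(t)\,ds$. Integrate this identity against $\lambda e^{-t\lambda}\,dt$. By the choice of $\kappa$ and Fubini's theorem,

$$
f(\lambda)=\int_{\mathbb R}\chi_s(\lambda)\,La_s(\lambda)\,ds,\qquad\lambda>0. \tag{8}
$$

Now (2), (4) and (7) yield

$$
N(f)\le\int_{\mathbb R}\sqrt e\,\beta e^{\theta|s|}\cdot\tfrac94\,\beta e^{-\sigma|s|}\,ds=\frac{9\sqrt e}{2}\,\frac{\beta^2}{\sigma-\theta}\le\frac{8\beta^2}{\sigma-\theta}.
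$$

### Step 4. Identification of $T_f$ with $f(A)$

Let $\theta<\sigma'<\nu<\pi/2$ and $z\notin\overline{\Sigma_\nu}$. The function $f_z(\lambda)=\lambda/(z-\lambda)$ is bounded by $1/\sin(\nu-\sigma')$ on $\Sigma_{\sigma'}$. By (6), $N(f_z)$ is therefore bounded uniformly in $z$.

On $\mathcal P$, the operator $z^{-1}(I+T_{f_z})$ is the inverse of $z-A$. The space $\mathcal P\subset\mathsf D(A)$ is dense and invariant under the semigroup, so it is a core for $A$ [4, Proposition II.1.7]. Hence $z-A$ is invertible and $\|z(z-A)^{-1}\|\le1+N(f_z)$. Thus $A$ is sectorial of angle at most $\theta$.

Finally, let $f\in H^1(\Sigma_\sigma)\cap H^\infty(\Sigma_\sigma)$. Since $(z-A)^{-1}u_k=(z-k)^{-1}u_k$, Cauchy's formula gives $f(A)u_k=f(k)u_k$ for $k\ge1$, and $f(A)u_0=0$. So $f(A)=T_f$ on the dense subspace $\mathcal P$, and (6) proves Theorem 1. $\blacksquare$

## 3. Complements

Nothing in this section is needed for Theorem 1.

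### 3.1. Symmetric contraction semigroups

Let $(S,\mu)$ be a $\sigma$-finite measure space, and let $B\ge0$ be self-adjoint on $L^2(\mu)$. The semigroup $(e^{-tB})_{t\ge0}$ is a *symmetric contraction semigroup* if each $e^{-tB}$ is contractive for the $L^1$ and $L^\infty$ norms. Positivity is not assumed.

**Theorem 2.** *Let $-A$ generate the tensor extension to $L^p(\mu;X)$ of a symmetric contraction semigroup. Then Theorem 1 holds for $A$, with the same constants.*

*Proof.* Replace $\mathcal P$ by $\mathcal D=(L^2\cap L^p)\otimes X$. For bounded Borel $m$, set $m(0)=0$ and $T_m=m(B)\otimes I_X$, and define $N(m)$ as before. Three points need checking.

*(a) The rules for $N$.* If $N(m)<\infty$, then $T_m\mathcal D\subset\mathcal D$. Hence $N$ is submultiplicative.

The norm $\|T_mu\|_p$ is the supremum of $|\langle T_mu,v\rangle|$ over simple $X^*$-valued functions $v$ with $\|v\|_{p'}\le1$. By the spectral theorem, $\langle T_mu,v\rangle=\int m\,d\eta_{u,v}$ for a finite complex measure $\eta_{u,v}$. Dominated convergence therefore justifies the passage to the limit in Step 1, and Fubini's theorem justifies Minkowski's inequality for (8).

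*(b) Estimate (3) for $Q=e^{-hB/2}$.* Let $E$ range over the averaging projections associated with finite disjoint families of sets of finite positive measure. These are contractions on $L^p(\mu;X)$. Directed by inclusion of their ranges, they converge strongly to $I$ on $L^2$, and so $(EQE)^jE\to Q^j$ strongly on $L^2$. By pairing with $v$ as in (a), it suffices to treat $EQE$ on the range of $E$.

We may thus assume that $S$ is finite, with positive weights $\mu_i$ normalised to have sum $1$. Then $Qu(i)=\sum_kq_{ik}u(k)$, where

$$
\sum_k|q_{ik}|\le1,\qquad\mu_iq_{ik}=\mu_k\overline{q_{ki}} .
$$

We use the standard device of recording the phases in an extra variable on the unit circle $\mathbb T$. Consider the following Markov chain on $S\times\mathbb T$. From $(i,\zeta)$ it moves to $(k,\zeta q_{ik}/|q_{ik}|)$ with probability $|q_{ik}|$. With the remaining probability it moves to $(i,\pm\zeta)$, the sign being chosen fairly.

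The moves $i\to k$ and $k\to i$ have the same weight $\mu_i|q_{ik}|$ and carry inverse rotations. The chain is therefore reversible for the product of $\mu$ and Haar measure. Its transition operator $K$ satisfies $KJ=JQ$, where $J$ is the isometry $Ju(i,\zeta)=\zeta u(i)$.

The proof of (3) used only that the chain is stationary and reversible. So the resulting bound holds for $K$, and hence for $Q$. The same reduction shows that $Q\otimes I_X$ is contractive, so the tensor extension is well defined. Steps 1–3 now give (6).

*(c) Step 4.* For $z\notin\overline{\Sigma_\nu}$, let $R(z)$ be the bounded extension of $z^{-1}(I+T_{f_z})$. On $\mathcal D$ it equals $(z-B)^{-1}\otimes I_X$, so the family $R(z)$ satisfies the resolvent identity. The Laplace formula for the resolvent gives $R(-1)=(-1-A)^{-1}$. It follows that $R(z)=(z-A)^{-1}$ for all these $z$, and sectoriality follows as before. Pairing with $v$ and using Fubini's theorem and Cauchy's formula gives $f(A)=T_f$ on $\mathcal D$. $\blacksquare$

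On a UMD space, a densely defined sectorial operator with a bounded $H^\infty(\Sigma_\sigma)$-calculus is $R$-sectorial of angle at most $\sigma$ [10, Theorem 5.3]. Apply this, together with Theorem 2, to the disjoint union of all the Gauss spaces or of all the discrete cubes. The dimension-free $R$-sectoriality statements of [13, Theorems 6.1 and 7.2] then follow as corollaries.

### 3.2. A smaller angle

**Proposition 3.** *In Theorems 1 and 2, the operator has a bounded $H^\infty(\Sigma_\sigma)$-calculus whenever $\arccos(1/\beta)<\sigma\le\pi/2$, with a bound depending only on $p$, $X$ and $\sigma$.*

*Proof.* Replace $N$ by its supremum over all symmetric contraction semigroups. Estimates (2) and (4) still hold. Complete the linear span of the functions $\chi_s$ in this norm. The result is a commutative Banach algebra with unit $\chi_0$.

Let $e^{\omega}$ be the spectral radius of $\chi_1$. By (4), $|\omega|\le\theta<\pi/2$. For each $n\ge1$, the spectrum of $\chi_{1/n}$ contains a point of modulus $e^{\omega/n}$. Write this point as $z^{i/n}$, with $z=re^{-i\omega}$ and $r>0$.

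Let $a=\sum_k\alpha_k\chi_{-k/n}$ be a finite sum over integers $k$. Then $La=\sum_k\alpha_k\Gamma(1-ik/n)\chi_{1/n}^{\,k}$ is a Laurent polynomial in $\chi_{1/n}$. This identity also holds at complex points with positive real part. The spectral mapping theorem and (2) give

$$
\Big|\int_0^\infty a(t)\,ze^{-tz}\,dt\Big|\le N(La)\le\beta\|a\|_\infty .
$$

Replacing $a(t)$ by $a(rt)$, we may take $z=e^{-i\omega}$, independently of $n$.

By Fejér's theorem in the variable $\log t$, every continuous function of modulus at most $1$ is a pointwise limit of such sums $a$, with $\|a\|_\infty\le1$ and $n\to\infty$. Hence

$$
\frac1{\cos\omega}=\int_0^\infty|ze^{-tz}|\,dt\le\beta .
$$

The same argument applies to $\chi_{-1}$. By the spectral radius formula and (4), we get $N(\chi_s)\le Ce^{\theta'|s|}$ for every $\theta'>\arccos(1/\beta)$, with $C=C(p,X,\theta')$. Choose $\theta'<\sigma$ and repeat Steps 3 and 4 with $\theta'$ in place of $\theta$. $\blacksquare$

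We do not claim that this angle is optimal, but any general lower bound for the gap below $\pi/2$ must decay at least like $\beta^{-1/2}$. Indeed, for $X=\mathbb C$ and $p\ge2$, Burkholder's theorem gives $\beta=p-1$ (see [9, Section 4.5]). The optimal Ornstein–Uhlenbeck angle is then $\arcsin(1-2/p)=\pi/2-2\arctan(\beta^{-1/2})$, by [5].

## References

1. A. Carbonaro and O. Dragičević, Functional calculus for generators of symmetric contraction semigroups, *Duke Math. J.* 166 (2017), 937–974.
2. M. Cowling, Harmonic analysis on semigroups, *Ann. of Math.* 117 (1983), 267–283.
3. M. Cowling, I. Doust, A. McIntosh and A. Yagi, Banach space operators with a bounded $H^\infty$ functional calculus, *J. Austral. Math. Soc. Ser. A* 60 (1996), 51–89.
4. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
5. J. García-Cuerva, G. Mauceri, S. Meda, P. Sjögren and J. L. Torrea, Functional calculus for the Ornstein–Uhlenbeck operator, *J. Funct. Anal.* 183 (2001), 413–450.
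6. D. He, Holomorphic calculus on $L^p(\ell^q)$ with optimal angle, arXiv:2611.07430.
7. M. Hieber and J. Prüss, Functional calculi for linear operators in vector-valued $L^p$-spaces via the transference principle, *Adv. Differential Equations* 3 (1998), 847–876.
8. T. Hytönen, Littlewood–Paley–Stein theory for semigroups in UMD spaces, *Rev. Mat. Iberoam.* 23 (2007), 973–1009.
9. T. Hytönen, J. van Neerven, M. Veraar and L. Weis, *Analysis in Banach Spaces, Volume I*, Springer, 2016.
10. N. J. Kalton and L. Weis, The $H^\infty$-calculus and sums of closed operators, *Math. Ann.* 321 (2001), 319–345.
11. S. Meda, A general multiplier theorem, *Proc. Amer. Math. Soc.* 110 (1990), 639–647.
12. G. Pisier, Holomorphic semigroups and the geometry of Banach spaces, *Ann. of Math.* 115 (1982), 375–392.
13. J. van Neerven, Dimension-free $H^\infty$-calculus of angle $<\pi/2$ for UMD-valued Ornstein–Uhlenbeck operators, arXiv:2609.04974.
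14. J. van Neerven, The vector-valued Stein inequality and dimension-free $R$-sectoriality, arXiv:2611.12645.
15. G.-C. Rota, An "Alternierende Verfahren" for general positive operators, *Bull. Amer. Math. Soc.* 68 (1962), 95–102.
16. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Ann. of Math. Studies 63, Princeton University Press, 1970.
17. Q. Xu, $H^\infty$ functional calculus and maximal inequalities for semigroups of contractions on vector-valued $L_p$-spaces, *Int. Math. Res. Not.* 2015, no. 14, 5715–5732.
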